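# Complete Program Logics for Run-Time Meta-Programming with Open Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Tratt gave a program logic for $\mathrm{PCF_{DP}}$, a language that generates and runs closed code, and proved it relatively complete for upward-closed postconditions. We show that their rules are complete for a postcondition exactly when it is upward-closed, and we give rules that derive every valid judgement. The new logic also covers a calculus with environment classifiers, which has open code, evaluation under binders, cross-stage persistence, `run`, and any number of stages. In both languages every term has a characteristic formula of linear size that determines it up to contextual congruence and contains no modal quantifier.

## 1. Introduction

A run-time meta-program builds code and then executes it. In MetaML and its descendants, the fragments being assembled are usually *open*: they mention variables whose binders belong to code still under construction. Environment classifiers [15] are a typing discipline that permits such fragments while ensuring that only closed code is run.

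Berger and Tratt [1] introduced program logics to this area. Their language $\mathrm{PCF_{DP}}$, based on [7], has closed code only. Their main theorem says that every program has a pair of formulae describing it from below, that the logic separates contextually distinct programs, and that a valid judgement $\{A\}\,M:_u\{B\}$ is derivable *provided $B$ is upward-closed at $u$*. The proviso excludes some simple specifications, such as being the identity function on $\langle\mathsf{Unit}\rangle$. They leave open whether their characteristic formulae can be made linear in size, whether modal quantifiers can be avoided, and whether unstaging is fully abstract. They single out open code, and classifiers in particular, as a key challenge.

***Open code & verification.*** Three things make open code hard for a Hoare logic.

- Generators run underneath binders, on variables that have no value yet.
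- A term can diverge at several different stages, and contexts can tell these failures apart.
- Contexts can instantiate classifiers, so the tests available on a function depend on the instance.

We show that generation is independent of future variables, so ordinary models suffice. We record the stage of divergence in a single integer. Finally, we show that the instance identifying all classifiers is the most discriminating, so assertions need no classifier variables.

***Contributions.***

- We give a logic that is relatively complete, in the sense of Cook [5], for *all* pre- and postconditions (Theorem 5.2). For $\mathrm{PCF_{DP}}$, the assertions, models and validity of total correctness judgements are those of [1].
- The same theorem holds for $\mathrm{PCF_{EC}}$, a calculus with environment classifiers. We know of no earlier program logic for such a calculus.
- Our characteristic formulae are exact, have linear size, and use no modal quantifiers. Indeed modal quantifiers are definable (Proposition 5.5).
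- New rules are necessary: those of [1] are incomplete for *every* postcondition that is not upward-closed (Theorem 5.4).
- The unstaging translation of $\mathrm{PCF_{DP}}$ is not fully abstract (Proposition 2.5).

As in [1], the only effect is divergence, and the rule of consequence may use any valid assertion.

## 2. $\mathrm{PCF_{DP}}$ and $\mathrm{PCF_{EC}}$

### 2.1. Language basics

Both languages extend call-by-value PCF with quotations $\langle M\rangle$. In $\mathrm{PCF_{DP}}$, the construct $\mathtt{let}\ \langle x\rangle=M\ \mathtt{in}\ N$ binds the *modal* variable $x$ to the unevaluated code produced by $M$.

In $\mathrm{PCF_{EC}}$, an escape ${\sim}M$ inside a quotation is evaluated while the quotation is being built, even under a binder. Code types $\langle\alpha\rangle^a$ carry a classifier $a$, and code can be run once its classifier has been generalised. The calculus is a variant of Taha and Nielsen's $\lambda^\alpha$ [15], with recursion. We omit classifier names from terms, writing `close` and `open` for generalisation and instantiation, after [3]. Variables persist into later stages without a marker, and `run` instantiates its result. Explicit persistence is definable as $\%M := {\sim}((\lambda z.\langle z\rangle)M)$.

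We treat the two languages side by side. Statements refer to either one unless we say otherwise.

### 2.2. Syntax and types

The common syntax is
$$\alpha ::= \mathsf{Unit}\mid\mathsf{Bool}\mid\mathsf{Int}\mid\alpha\to\beta,$$
$$M ::= c\mid x\mid \mathtt{op}(\vec M)\mid\lambda x.M\mid\mu g.\lambda x.M\mid MN\mid\mathtt{if}\ M\ \mathtt{then}\ N\ \mathtt{else}\ N'\mid\langle M\rangle .$$
$\mathrm{PCF_{DP}}$ adds the types $\langle\alpha\rangle$ and the terms $\mathtt{let}\ \langle x\rangle=M\ \mathtt{in}\ N$. $\mathrm{PCF_{EC}}$ adds the types $\langle\alpha\rangle^a$ and $\forall a.\alpha$, and the terms ${\sim}M$, $\mathtt{run}\,M$, $\mathtt{close}\,M$ and $\mathtt{open}\,M$.

Operators are the usual total computable ones on base types, including equality and $\max$. Binders are annotated with their types, with classifier names erased; we do not display the annotations. We put $\Omega:=(\mu g.\lambda x.gx)()$.

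The *level* of a term is given by $\mathrm{lv}({\sim}M)=\mathrm{lv}(M)+1$ and $\mathrm{lv}\langle M\rangle=\max(\mathrm{lv}(M)-1,0)$. For every other term it is the maximum over the immediate subterms, or $0$ if there are none. *Programs* $P,Q$ are terms of level $0$, possibly open. *Values* are
$$V::=c\mid\lambda x.P\mid\mu g.\lambda x.P\mid\langle P\rangle\mid\mathtt{close}\,V.$$

***Evaluation.*** The relation $M\Downarrow_n M'$ is defined for $\mathrm{lv}(M)\le n$. At $n=0$ we have the usual call-by-value rules for PCF, and no rule evaluates a variable. The staging rules are
$$\frac{M\Downarrow_{n+1}M'}{\langle M\rangle\Downarrow_n\langle M'\rangle}\qquad
\frac{M\Downarrow_0\langle P\rangle}{{\sim}M\Downarrow_1P}\qquad
\frac{M\Downarrow_{n+1}M'}{{\sim}M\Downarrow_{n+2}{\sim}M'}\qquad
\frac{M\Downarrow_0\langle P\rangle\quad N[P/x]\Downarrow_0V}{\mathtt{let}\ \langle x\rangle=M\ \mathtt{in}\ N\Downarrow_0V}$$
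$$\frac{M\Downarrow_0V}{\mathtt{close}\,M\Downarrow_0\mathtt{close}\,V}\qquad
\frac{M\Downarrow_0\mathtt{close}\,V}{\mathtt{open}\,M\Downarrow_0V}\qquad
\frac{M\Downarrow_0\mathtt{close}\,\langle P\rangle\quad P\Downarrow_0V}{\mathtt{run}\,M\Downarrow_0V}.$$
At $n\geq1$, variables and constants evaluate to themselves. Every construct other than quotation and escape is *rebuilt*: all its immediate subterms are evaluated at level $n$, including those under binders. For $\mathrm{PCF_{DP}}$, the relation $\Downarrow_0$ is the big-step form of the semantics in [1].

***Typing.*** In $\mathrm{PCF_{DP}}$, $\lambda$ and $\mu$ bind non-modal variables. The term $\langle M\rangle$ has type $\langle\alpha\rangle$ if $M:\alpha$ using modal variables only. The term $\mathtt{let}\ \langle x\rangle=M\ \mathtt{in}\ N$ has type $\beta$ if $M:\langle\alpha\rangle$, and $N:\beta$ with $x:\alpha$ modal. We use the standard substitution and subject reduction properties of this system [7], and assign all its terms the empty stage $\epsilon$.

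In $\mathrm{PCF_{EC}}$, a *stage* $R,S$ is a word of classifiers, and $R\preceq S$ means that $R$ is a subsequence of $S$. Environments contain declarations $x:\alpha@R$. The PCF rules for $\Gamma\vdash_SM:\alpha$ leave the stage unchanged, and their binders declare variables at the current stage. The other rules are
$$\frac{x:\alpha@R\in\Gamma\quad R\preceq S}{\Gamma\vdash_Sx:\alpha}\qquad
\frac{\Gamma\vdash_{Sa}M:\alpha}{\Gamma\vdash_S\langle M\rangle:\langle\alpha\rangle^a}\qquad
\frac{\Gamma\vdash_SM:\langle\alpha\rangle^a}{\Gamma\vdash_{Sa}{\sim}M:\alpha}$$
$$\frac{\Gamma\vdash_SM:\alpha\quad a\text{ not free in }\Gamma,S}{\Gamma\vdash_S\mathtt{close}\,M:\forall a.\alpha}\qquad
\frac{\Gamma\vdash_SM:\forall a.\alpha}{\Gamma\vdash_S\mathtt{open}\,M:\alpha[b/a]}\qquad
\frac{\Gamma\vdash_SM:\forall a.\langle\alpha\rangle^a}{\Gamma\vdash_S\mathtt{run}\,M:\alpha[b/a]}.$$
"Closed" always means without free *term* variables. Every type has a closed value, built from $c$, $\lambda x.\Omega$, $\langle\Omega\rangle$ and `close`.

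***Contextual congruence.*** Let $M$ and $N$ both have the typing $\Gamma\vdash_S\alpha$. A *context* is a term $C$ with one hole, together with a derivation of $\vdash_\epsilon C:\mathsf{Unit}$ in which the hole has that typing, possibly in an extension of $\Gamma$. We write $M\lesssim N$ if, for every context, $C[N]$ converges whenever $C[M]$ does. We write $M\simeq N$ if $M\lesssim N\lesssim M$.

### 2.3. Basic lemmas

**Lemma 2.1.** Items (2)–(4) concern $\mathrm{PCF_{EC}}$.

1. Evaluation is deterministic. If $M\Downarrow_nM'$, then $M'$ is a value when $n=0$, and $\mathrm{lv}(M')<n$ when $n>0$. If $\mathrm{lv}(M)<n$, then $M\Downarrow_nM$. Terms typed at $S$ have level at most $|S|$.
2. Typing is preserved by weakening and by substituting classifiers for classifiers.
3. If $\Gamma,x:\beta@R\vdash_SM:\alpha$ and $\Gamma\vdash_\epsilon P:\beta$, then $\Gamma\vdash_SM[P/x]:\alpha$.
4. Let $\Gamma{\downarrow}a$ delete the initial $a$ from each stage in $\Gamma$ that begins with $a$. If $\Gamma\vdash_{aS}M:\alpha$ and $\mathrm{lv}(M)\le|S|$, then $\Gamma{\downarrow}a\vdash_SM:\alpha$.

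*Proof.* Items (1) and (2) are direct inductions, renaming generalised classifiers where needed.

For (3), let $T\Gamma'$ prefix the word $T$ to all stages in $\Gamma'$. By induction on $N$, if $\Gamma,\Gamma'\vdash_SN:\beta$ then $\Gamma,T\Gamma'\vdash_{TS}N:\beta$. The variable case holds because $R\preceq S$ implies both $R\preceq TS$ and $TR\preceq TS$. For `close`, rename the classifier away from $T$. Thus $P$ has type $\beta$ at every stage, and (3) follows by induction on $M$.

Item (4) is an induction on $M$. For variables, $R\preceq aS$ implies $R{\downarrow}a\preceq S$. For an escape, the bound on the level forces $S\neq\epsilon$, so the stage of the premise still begins with $a$. The other cases follow directly from the induction hypothesis. ∎

The next lemma says that generation cannot inspect future variables.

**Lemma 2.2 (independence).** Let $\Gamma\vdash_SM:\alpha$ in $\mathrm{PCF_{EC}}$, where no variable of $\Gamma$ has stage $\epsilon$, and let $n=|S|$. Let $\theta$ substitute closed programs for some variables of $\Gamma$. Then $M\theta\Downarrow_nN$ if and only if $N=M'\theta$ for some $M'$ with $M\Downarrow_nM'$. In that case $\Gamma\vdash_SM':\alpha$.

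*Proof.* The "if" direction is an induction on evaluation. A variable is evaluated only at a level $n\geq 1$, where any program substituted for it evaluates to itself.

For the converse and the typing, induct on the derivation of $M\theta\Downarrow_nN$. If $M$ is a variable, its stage is a nonempty subsequence of $S$. Hence $n\ge1$, and we take $M'=M$.

Otherwise $M$ and $M\theta$ have the same outermost construct, and we apply the induction hypothesis to the premises in order. Results at level $0$ are values, so their outermost constructs are unaffected by $\theta$. The same rule therefore applies to $M$. It remains to type the intermediate terms.

- For application, use Lemma 2.1(3).
- For `open`, inversion gives $\Gamma\vdash_\epsilon V:\alpha$ with $a$ not free in $\Gamma$. Substitute $b$ for $a$.
- For `run`, inversion gives $\Gamma\vdash_aP:\alpha$, with $a$ not free in $\Gamma$ and $\mathrm{lv}(P)=0$. Since $\Gamma{\downarrow}a=\Gamma$, Lemma 2.1(4) and (2) give $\Gamma\vdash_\epsilon P:\alpha[b/a]$.
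- For an escape at level $1$, inversion on $\langle P\rangle$ gives the required typing of $P$.
- When a binder is rebuilt, its variable has the nonempty stage $S$, so the hypothesis on the environment is maintained.

The remaining cases reapply the original typing rule. ∎

***Outcomes.*** Given $M$ of level at most $n$, put $M_n=M$ and evaluate $M_j\Downarrow_jM_{j-1}$ for $j=n,\dots,1$. If every step succeeds, $M$ *generates* the program $M_0$. If $M_j$ exists but has no evaluation, with $j\geq1$, then $M$ *fails at* $j$. For closed typed $M$, define
$$\mathrm{out}(M)=\begin{cases}V&\text{if $M$ generates a program that converges to }V,\\ \bot_1&\text{if $M$ generates a divergent program},\\ \bot_{j+1}&\text{if $M$ fails at }j.\end{cases}$$
By Lemma 2.1(1) the choice of $n$ does not matter. By Lemmas 2.1(4) and 2.2, a value outcome has the type of $M$.

The *defect* of an outcome is $\delta(V)=0$ and $\delta(\bot_k)=k$. Programs have defect at most $1$. On closed values we define
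$$V\cdot W:=\mathrm{out}(VW),\qquad !\langle P\rangle:=\mathrm{out}(P),\qquad \mathrm{open}(\mathtt{close}\,V):=V.$$

**Lemma 2.3.** For a closed typed term in the table, let $o_i=\mathrm{out}(M_i)$ and $k=\max_i\delta(o_i)$. Its outcome is as follows.

| Term | Outcome |
|---|---|
| $\mathtt{op}(\vec M)$, $M_1M_2$, $\mathtt{close}\,M_1$, $\mathtt{open}\,M_1$, $\mathtt{run}\,M_1$ | $\bot_k$ if $k\ge1$; otherwise, respectively, $\mathrm{op}(\vec o)$, $o_1\cdot o_2$, $\mathtt{close}\,o_1$, $\mathrm{open}(o_1)$, $!\mathrm{open}(o_1)$ |
| ${\sim}M_1$ | $\bot_{k+1}$ if $k\ge1$; otherwise $!o_1$ |
| $\langle M_1\rangle$ | $\bot_{k-1}$ if $k\ge2$; otherwise a value $V$ with $!V=o_1$ |
| $\mathtt{if}\ M_1\ \mathtt{then}\ M_2\ \mathtt{else}\ M_3$ | $\bot_k$ if $k\ge2$; otherwise $\bot_1$, $o_2$ or $o_3$, according as $o_1$ is $\bot_1$, $\mathsf t$ or $\mathsf f$ |

The binding constructs behave as follows, where $V$ ranges over the closed values of the type of $x$.

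- (abs) Either there is $k\ge2$ with $\mathrm{out}(\lambda x.M)=\mathrm{out}(M[V/x])=\bot_k$ for all $V$, or $\mathrm{out}(\lambda x.M)$ is a value $F$ with $F\cdot V=\mathrm{out}(M[V/x])$ for all $V$.
- (rec) Either $\lambda g.\lambda x.M$ and $\mu g.\lambda x.M$ have the same outcome $\bot_k$ with $k\geq2$, or their outcomes are $\lambda g.\lambda x.P$ and $\mu g.\lambda x.P$ for one program $P$.
- (let) The outcome of $\mathtt{let}\ \langle x\rangle=M\ \mathtt{in}\ N$ is $\bot_1$ if $\mathrm{out}(M)=\bot_1$, and is $\mathrm{out}(N[P/x])$ if $\mathrm{out}(M)=\langle P\rangle$.

*Proof.* A construct that is rebuilt generates a program exactly when all its subterms do. Otherwise it fails at the largest $j$ at which one of them fails. Inspecting the rules at level $0$ now gives the first and last rows, (rec) and (let).

For quotations and escapes, write $N_j$ for the generation sequence of the operand. We have $\langle N_{j+1}\rangle\Downarrow_j\langle N_j\rangle$ for $j\ge0$, so quotation lowers a defect of at least $2$ by one, and otherwise yields $\langle N_0\rangle$. We have ${\sim}N_j\Downarrow_{j+1}{\sim}N_{j-1}$ for $j\ge1$, and ${\sim}N_0\Downarrow_1P$ exactly when $N_0\Downarrow_0\langle P\rangle$. This gives the second row.

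For (abs), Lemmas 2.1(4) and 2.2 show that at step $j\geq1$ the body is typed with $x$ at a stage of length $j$. Lemma 2.2 therefore applies at every step. So either $M$ and all $M[V/x]$ fail at the same $j$, or $M$ generates some $P$ and each $M[V/x]$ generates $P[V/x]$. In the latter case take $F=\lambda x.P$. ∎

### 2.4. Extensionality

Fix a classifier $\star$. Write $\alpha^\star$ for $\alpha$ with every free classifier replaced by $\star$, and call such types *$\star$-types*. In $\mathrm{PCF_{DP}}$, $\alpha^\star=\alpha$.

A *model* $\eta$ of $\Gamma$ maps each variable of type $\alpha$, whatever its stage, to a closed value of type $\alpha^\star$. Modal variables are instead mapped to closed programs. If $\Gamma\vdash_SM:\alpha$, then $M\eta$ is closed and has type $\alpha^\star$, by Lemma 2.1.

We define a preorder $\sqsubseteq$ on closed values and outcomes of each $\star$-type, by induction on the size of the type.

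- At base types, $V\sqsubseteq V'$ iff $V=V'$.
- At function types, iff $V\cdot W\sqsubseteq V'\cdot W$ for all closed values $W$ of the argument type.
- At code types, iff $!V\sqsubseteq\ !V'$.
- At $\forall a.\alpha$, iff $\mathrm{open}(V)\sqsubseteq\mathrm{open}(V')$ at $\alpha[\star/a]$.
- For outcomes, $o\sqsubseteq o'$ iff $\delta(o)\ge\max(1,\delta(o'))$, or both are values and they are related.

For terms with the same typing, $M\sqsubseteq N$ means that $\mathrm{out}(M\eta)\sqsubseteq\mathrm{out}(N\eta)$ for all models $\eta$.

**Theorem 2.4.**

1. The relation $\sqsubseteq$ is a precongruence, and it coincides with $\lesssim$.
2. Let $F=\lambda g.\lambda x.P$ and $U=\mu g.\lambda x.P$ be closed and of $\star$-type. Then $F\cdot U\simeq U$, and $F\cdot W\sqsubseteq W$ implies $U\sqsubseteq W$.

The proof is in Appendix A. We extend $\simeq$ to outcomes as mutual $\sqsubseteq$.

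### 2.5. Some example programs

The staged power function uses open code:
$$\mathsf{power}:=\mu p.\lambda n.\lambda c.\ \mathtt{if}\ n\le0\ \mathtt{then}\ \langle1\rangle\ \mathtt{else}\ \langle{\sim}c\times{\sim}(p\,(n-1)\,c)\rangle .$$
The program $\mathtt{run}\,(\mathtt{close}\,\langle\lambda y.{\sim}(\mathsf{power}\ n\ \langle y\rangle)\rangle)$ calls it under the binder $\lambda y$ and executes the result.

The next example shows why we do not obtain the results for $\mathrm{PCF_{DP}}$ by translation. The *unstaging* translation discussed in [1] sends $\langle\alpha\rangle$ to $\mathsf{Unit}\to\alpha$, quotations to thunks, and uses of modal variables to calls of thunks.

**Proposition 2.5.** Unstaging from $\mathrm{PCF_{DP}}$ to PCF does not preserve $\simeq$.

*Proof.* Let $w=\lambda x.\Omega$ and $i=\lambda x.x$, both of type $\mathsf{Unit}\to\mathsf{Unit}$, and let $\mathsf{eval}=\lambda z.\mathtt{let}\ \langle y\rangle=z\ \mathtt{in}\ y$. With $h:(\mathsf{Unit}\to\mathsf{Unit})\to\langle\mathsf{Unit}\rangle$, put
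$$M=\lambda h.(\lambda z.\mathsf{eval}\,(h\,i))\,(h\,w),\qquad N=\lambda h.\mathsf{eval}\,(h\,w).$$
Let $H$ be a closed value such that $Hw$ converges. Evaluate $Hf$, treating the non-modal variable $f$ as a value. This evaluation never applies $f$, since otherwise $Hw$ would diverge. So it yields some $\langle P\rangle$, and $HW\Downarrow_0\langle P\rangle[W/f]$ for every closed value $W$. By subject reduction, $f$ is not free in $P$.

Hence $Hw$ and $Hi$ have the same value, and Theorem 2.4 gives $M\simeq N$. After unstaging, the argument $\lambda f.f$ makes $M$ converge and $N$ diverge. ∎

## 3. A logic for general correctness

### 3.1. Syntax and types

Expressions and formulae are
$$e::=c\mid x\mid\mathsf{op}(\vec e)\mid\mathsf{open}(e),$$
$$A::=e=e'\mid\neg A\mid A\wedge B\mid\forall x^\alpha.A\mid e\bullet e'=m\{A\}\mid e=\langle m\rangle\{A\}.$$
In the last two forms, $m$ is bound in $A$. All types are $\star$-types, and stages are ignored. If $e:\forall a.\alpha$, then $\mathsf{open}(e):\alpha[\star/a]$. For $\mathrm{PCF_{DP}}$, where $\mathsf{open}$ is absent, this is the assertion language of [1, Section 3], which has no modal quantifiers.

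We use the following abbreviations.

- $e\bullet e'=v$ stands for $e\bullet e'=m\{m=v\}$.
- $e=\langle v\rangle$ and $!e=v$ both stand for $e=\langle m\rangle\{m=v\}$.
- $A\ ?\ B:C$ stands for $(A\wedge B)\vee(\neg A\wedge C)$.

Besides total correctness judgements $\{A\}\,M:_u\{B\}$, we use *general* judgements $[A]\,M:_r[B]$. The anchor $r=(d,u)$ is a pair of variables bound in $B$. The integer $d$ names the defect, and $u$ names the result if there is one. We write $r_i=(d_i,u_i)$. Anchors are always fresh, and all judgements are well typed.

### 3.2. Models and the satisfaction relation

In a model $\eta$, an expression $e$ denotes the closed program $e\eta$. Connectives are classical, and quantifiers range over closed values. The other clauses are:

- $\eta\models e=e'$ iff $e\eta\simeq e'\eta$.
- $\eta\models e\bullet e'=m\{A\}$ iff $(e\eta)(e'\eta)\Downarrow_0V$ and $\eta,m{:}V\models A$.
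- $\eta\models e=\langle m\rangle\{A\}$ iff $e\eta\Downarrow_0\langle P\rangle$, $P\Downarrow_0V$ and $\eta,m{:}V\models A$.

By Theorem 2.4 and induction on formulae, satisfaction is unchanged when the entries of $\eta$ are replaced by congruent ones.

A pair $(k,V)$ *represents* an outcome $o$ if $k=\delta(o)$ and, when $k=0$, also $V\simeq o$. Every outcome has a representative, because every type has a closed value. Validity is defined as follows.

- $\models[A]\,M:_r[B]$ if, whenever $\eta\models A$, every representative of $\mathrm{out}(M\eta)$ satisfies $B$ in $\eta$.
- $\models\{A\}\,M:_u\{B\}$ if, whenever $\eta\models A$, the outcome $\mathrm{out}(M\eta)$ is a value satisfying $B$ in $\eta$.

The second condition is equivalent to $\models[A]\,M:_{(d,u)}[d=0\wedge B]$.

### 3.3. Rules

For $t$ of the form $e$, $e\bullet e'$ or $!e$, define
$$r\doteq t\ :=\ (d=0\wedge t=u)\vee(d=1\wedge\neg\exists v.\,t=v).$$
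This says that $r$ represents the outcome of $t$. We also put $r\doteq r_i:=d=d_i\wedge(d=0\supset u=u_i)$.

The preorder on values is defined by a formula $u\sqsubseteq_\alpha v$ whose size is linear in $\alpha$:

| Type | $u\sqsubseteq v$ |
|---|---|
| base | $u=v$ |
| function | $\forall x\,m.(u\bullet x=m\supset v\bullet x=n\{m\sqsubseteq n\})$ |
| code | $\forall m.(u=\langle m\rangle\supset v=\langle n\rangle\{m\sqsubseteq n\})$ |
| $\forall a.\alpha$ | $\mathsf{open}(u)\sqsubseteq\mathsf{open}(v)$ |

Each construct $K$ has a *graph formula* $G_K$, which relates the anchors $r_i$ of its operands to the anchor $r$ of the whole. We regard $\mu g.\lambda x.M$ as a unary construct with operand $\lambda g.\lambda x.M$. Below, $k$ abbreviates $\max_id_i$.

| $K$ | $G_K$ |
|---|---|
| op | $k>0\ ?\ d=k:r\doteq\mathsf{op}(\vec u)$ |
| app | $k>0\ ?\ d=k:r\doteq u_1\bullet u_2$ |
| open | $k>0\ ?\ d=k:r\doteq\mathsf{open}(u_1)$ |
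| close | $k>0\ ?\ d=k:(d=0\wedge\mathsf{open}(u)=u_1)$ |
| run | $k>0\ ?\ d=k:r\doteq\ !\mathsf{open}(u_1)$ |
| escape | $k>0\ ?\ d=k+1:r\doteq\ !u_1$ |
| quote | $k>1\ ?\ d=k-1:(d=0\wedge r_1\doteq\ !u)$ |
| if | $k>1\ ?\ d=k:(d_1=1\ ?\ d=1:(u_1=\mathsf t\ ?\ r\doteq r_2:r\doteq r_3))$ |
| rec | $k>0\ ?\ d=k:(d=0\wedge u_1\bullet u=u\wedge\forall h.(u_1\bullet h=h\supset u\sqsubseteq h))$ |

For abstraction and unquoting we use
$$G_\lambda:=d_1>1\ ?\ d=d_1:(d=0\wedge r_1\doteq u\bullet x),\qquad x\approx z:=\forall v.(x=v\equiv z=\langle v\rangle).$$
The rules are as follows. In [Atom], $e$ is a variable or a constant.
$$\frac{}{[A]\,e:_r[r\doteq e]}\ \text{[Atom]}\qquad\qquad
\frac{[A]\,M_i:_{r_i}[B_i]\ \text{ for each }i}{[A]\,K(\vec M):_r[\exists\vec r.(\bigwedge_iB_i\wedge G_K)]}\ [K]$$

$$\frac{[A]\,M:_{r_1}[B]\qquad x\notin\mathsf{fv}(A)}{[A]\,\lambda x.M:_r[\forall x.\exists r_1.(B\wedge G_\lambda)]}\ \text{[Abs]}$$

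$$\frac{[A]\,M:_{(d_1,z)}[B]\qquad[A\wedge x\approx z]\,N:_r[C]\qquad x\notin\mathsf{fv}(A,B,C)}{[A]\,\mathtt{let}\ \langle x\rangle=M\ \mathtt{in}\ N:_r[\exists d_1z.(B\wedge(d_1>0\ ?\ d=1:C))]}\ \text{[Unquote]}$$

$$\frac{[A']\,M:_r[B']\qquad\models A\supset(A'\wedge(B'\supset B))}{[A]\,M:_r[B]}\ \text{[Conseq]}\qquad
\frac{[A]\,M:_{(d,u)}[d=0\wedge B]\qquad d\notin\mathsf{fv}(B)}{\{A\}\,M:_u\{B\}}\ \text{[Total]}$$

The consequence rule is Kleymann's [11], as in [1]. No rule mentions a stage, so the same rules apply inside and outside quotations.

### 3.4. Soundness

**Lemma 3.1.** Consider closed terms of $\star$-type.

1. If each $r_i$ represents $\mathrm{out}(M_i)$, then $G_K$ holds iff $r$ represents $\mathrm{out}(K(\vec M))$.
2. For each closed value $V$, choose a representative $r_V$ of $\mathrm{out}(M[V/x])$. Then $G_\lambda$ holds at $x=V$, $r_1=r_V$ for every $V$ iff $r$ represents $\mathrm{out}(\lambda x.M)$.

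*Proof.* By Theorem 2.4(1), the operations on values respect $\simeq$. The formulae for op, app, open, run, escape and if therefore restate Lemma 2.3. For close and quote, we use in addition that a value $u$ is determined up to $\simeq$ by $\mathrm{open}(u)$, respectively by $!u$.

For rec with $k=0$, we have $u_1\simeq F=\lambda g.\lambda x.P$, and the outcome is $U=\mu g.\lambda x.P$. By Theorem 2.4(2), $U$ is a least fixed point of $F$. Any two least fixed points are congruent, so the formula holds exactly when $d=0$ and $u\simeq U$.

For (2), use Lemma 2.3(abs). In its first case, $G_\lambda$ says $d=k$, and at least one $V$ exists. In its second case, the instances of $G_\lambda$ together say that $d=0$ and $u\cdot V\simeq F\cdot V$ for all $V$. The latter is equivalent to $u\simeq F$. ∎

**Theorem 3.2.** Every derivable judgement is valid.

*Proof.* [Atom], [Conseq] and [Total] are immediate from the definitions. For $[K]$ and [Abs], take representatives of the outcomes of the operands as witnesses. They satisfy the postconditions of the premises, and Lemma 3.1 supplies the graph formula.

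For [Unquote], let $\eta\models A$. If $M\eta$ diverges, take $d_1=1$ and any $z$. Otherwise $M\eta\Downarrow_0\langle P\rangle$, and we take $d_1=0$ and $z=\langle P\rangle$. In either case $B$ holds. In the second case, the model $\eta'=\eta,z{:}\langle P\rangle,x{:}P$ satisfies $A\wedge x\approx z$, and $N\eta'$ has the outcome of the whole term. So $C$ holds, and it does not mention $x$. ∎

## 4. Reasoning examples

We leave uses of [Conseq] implicit.

**Example 4.1.** Let $I=\lambda y^{\langle\mathsf{Unit}\rangle}.\mathtt{let}\ \langle x\rangle=y\ \mathtt{in}\ \langle x\rangle$ in $\mathrm{PCF_{DP}}$.

| | Judgement | Rule |
|---|---|---|
| 1 | $[x\approx z]\ x:_{r_1}[r_1\doteq\ !z]$ | Atom |
| 2 | $[x\approx z]\ \langle x\rangle:_r[d=0\wedge u=z]$ | quote, 1 |
| 3 | $[\mathsf T]\ y:_{(d_1,z)}[d_1=0\wedge z=y]$ | Atom |
| 4 | $[\mathsf T]\ \mathtt{let}\ \langle x\rangle=y\ \mathtt{in}\ \langle x\rangle:_r[d=0\wedge u=y]$ | Unquote, 3, 2 |
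| 5 | $\{\mathsf T\}\ I:_u\{\forall y.\,u\bullet y=y\}$ | Abs, Total, 4 |

Section 5.3 shows that the rules of [1] cannot derive line 5.

**Example 4.2.** For $\mathsf{power}$, put
$$H(p,n):=\forall c\,j.\,(c=\langle j\rangle\supset p\bullet n=q\{q\bullet c=w\{w=\langle j^n\rangle\}\}).$$
For the operand $\lambda p.\lambda n.\lambda c.\ldots$ of the recursion, the rules give $d=0$ and
$$\forall p.\,u\bullet p=p'\{\forall n\ge0.\,((n=0\vee H(p,n-1))\supset H(p',n))\}.$$
By [rec], $\mathsf{power}$ is a fixed point of that operand. Induction on $n$ in the assertion language then gives the postcondition $d=0\wedge\forall n\ge0.H(u,n)$.

Under the precondition $n\ge0$ we continue as follows. Each line also has $d=0$.

| Term | Postcondition |
|---|---|
| $\langle y\rangle$ | $u=\langle y\rangle$ |
| $\mathsf{power}\ n\ \langle y\rangle$ | $u=\langle y^n\rangle$ |
| ${\sim}(\mathsf{power}\ n\ \langle y\rangle)$ | $u=y^n$ |
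| $L:=\lambda y.{\sim}(\mathsf{power}\ n\ \langle y\rangle)$ | $\forall y.\,u\bullet y=y^n$ |
| $\langle L\rangle$ | $u=\langle f\rangle\{\forall y.\,f\bullet y=y^n\}$ |
| $\mathtt{run}\,(\mathtt{close}\,\langle L\rangle)$ | $\forall y.\,u\bullet y=y^n$ |

The future variable $y$ is treated throughout as an ordinary integer.

## 5. Completeness

This section answers three questions.

- Does each term have a short formula describing exactly its behaviour?
- Do judgements make the same distinctions as contexts?
- Is every valid judgement derivable?

***Proof strategy.*** As in [8, 1], we compute a formula from the term, show that it is derivable, and deduce the other two properties. The formula describes the outcome exactly, where earlier total correctness formulae bound it from below. This removes the need for upward closure. It also lets each subformula be used only once, which gives the linear bound.

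### 5.1. Formalising characteristic formulae

**Definition 5.1.** A formula $\chi$ is an *exact characteristic formula* of $M$ at $r$ if, in every model $\eta$, the pairs satisfying $\chi$ are exactly the representatives of $\mathrm{out}(M\eta)$.

We define $\chi_M(r)$ by induction on the typing derivation, taking $\lambda g.\lambda x.M$ before $\mu g.\lambda x.M$:
$$\begin{aligned}
\chi_e(r)&:=r\doteq e\qquad\text{for a variable or constant }e,\\
\chi_{K(\vec M)}(r)&:=\exists\vec r.(\textstyle\bigwedge_i\chi_{M_i}(r_i)\wedge G_K),\\
\chi_{\lambda x.M}(r)&:=\forall x.\exists r_1.(\chi_M(r_1)\wedge G_\lambda),\\
\chi_{\mathtt{let}\,\langle x\rangle=M\,\mathtt{in}\,N}(r)&:=\exists d_1z.(\chi_M(d_1,z)\wedge(d_1>0\ ?\ d=1:\chi_N(r)\{z/x\})).
\end{aligned}$$
A modal variable $x$ occurs in $\chi_N$ only in atoms $x=v$ with $v$ non-modal. The operation $\{z/x\}$ replaces each such atom by $z=\langle v\rangle$. Consequently
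$$\models x\approx z\supset(\chi_N\equiv\chi_N\{z/x\}).\tag{1}$$

The size $|M|$ counts the nodes of $M$, including the type annotations on recursion variables. The size of a formula counts its nodes, without type annotations.

**Theorem 5.2.** Let $M$ be a typed term of $\mathrm{PCF_{DP}}$ or $\mathrm{PCF_{EC}}$, possibly open and at any stage $S$.

1. *(Descriptive completeness.)* The formula $\chi_M$ is an exact characteristic formula of $M$. It has size $O(|M|)$, contains no modal quantifier, and $\vdash[\mathsf T]\,M:_r[\chi_M]$.
2. *(Observational completeness.)* For $N$ with the same typing, the following are equivalent: $M\simeq N$; $M$ and $N$ satisfy the same general judgements; $\models[\mathsf T]\,N:_r[\chi_M]$. If $S=\epsilon$, they are also equivalent to $M$ and $N$ satisfying the same total correctness judgements.
3. *(Relative completeness.)* For all $A$ and $B$, if $\models[A]\,M:_r[B]$ then $\vdash[A]\,M:_r[B]$, and if $\models\{A\}\,M:_u\{B\}$ then $\vdash\{A\}\,M:_u\{B\}$.

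### 5.2. Proof of Theorem 5.2

*Part (1).* We prove exactness by induction. Replacing all free classifiers by $\star$ in each judgement of the typing derivation gives a derivable judgement, by Lemma 2.1(2). The resulting types fit the graph formulae. In particular, for `close`, opening $(\forall a.\alpha)^\star$ at $\star$ gives $\alpha^\star$.

Atoms are immediate. For $K(\vec M)$, the induction hypothesis says that the candidate witnesses $r_i$ are exactly the representatives of $\mathrm{out}(M_i\eta)$. Such witnesses exist, and Lemma 3.1(1) applies to any choice of them. Abstraction follows in the same way from Lemma 3.1(2).

For unquoting, if $M\eta$ diverges, then $\chi_M$ forces $d_1=1$ and the formula says $d=1$. If $M\eta\Downarrow_0\langle P\rangle$, then $\chi_M$ says $d_1=0$ and $z\simeq\langle P\rangle$. Extending the model by $x{:}P$ makes $x\approx z$ true. By (1) and the induction hypothesis, the formula then says that $r$ represents $\mathrm{out}(N\eta[P/x])$. This is the required outcome by Lemma 2.3(let).

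Derivability is a second induction. The first three clauses for $\chi$ are the conclusions of [Atom], $[K]$ and [Abs] with $A=\mathsf T$. For the fourth, (1) and [Conseq] turn $[\mathsf T]\,N:_r[\chi_N]$ into $[\mathsf T\wedge x\approx z]\,N:_r[\chi_N\{z/x\}]$. Then [Unquote] applies.

For the size, each clause contains the formula of each operand once, since $?\,{:}$ duplicates only its guard. The additional material is linear in the arity of the construct, or, for recursion, in its type annotation. The replacement $\{z/x\}$ enlarges each affected atom by a constant, and does so at most once per atom.

*Part (2).* By exactness, $\models[\mathsf T]\,N:_r[\chi_M]$ holds iff $\mathrm{out}(N\eta)\simeq\mathrm{out}(M\eta)$ for all $\eta$. By Theorem 2.4 this is $M\simeq N$. Congruent outcomes have the same representatives, so congruent terms satisfy the same judgements of both kinds. Conversely, if $M$ and $N$ satisfy the same general judgements, then $\models[\mathsf T]\,N:_r[\chi_M]$.

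Now let $S=\epsilon$, and put $B_M=\chi_M(0,u)$. The judgement $\{\exists u.B_M\}\,M:_u\{B_M\}$ is valid. If it is also valid for $N$, then whenever $M\eta$ converges, $N\eta$ converges to a congruent value. Exchanging $M$ and $N$ gives $M\simeq N$, since $\bot_1$ is the only other possible outcome.

*Part (3).* Suppose $\models[A]\,M:_r[B]$. In a model of $A$, a pair satisfying $\chi_M$ represents $\mathrm{out}(M\eta)$, and so satisfies $B$. Hence $\models A\supset(\mathsf T\wedge(\chi_M\supset B))$, and [Conseq] derives the judgement from part (1). For a valid total correctness judgement, derive $[A]\,M:_{(d,u)}[d=0\wedge B]$ in this way and apply [Total]. ∎

A *total characteristic assertion pair* of a program $M$, in the sense of [1], is a pair $(A,B)$ with three properties: $\{A\}\,M:_u\{B\}$ is valid; $A$ holds exactly when $M\eta$ converges; and in that case $M\eta\lesssim V$ for every $V$ satisfying $B$. Exactness gives the following.

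**Corollary 5.3.** For $M$ typed at stage $\epsilon$, the pair $(\exists u.B_M,\,B_M)$ is a total characteristic assertion pair of size $O(|M|)$.

The linear order is optimal, since a characteristic formula of $x_1+\dots+x_n$ must mention all $n$ variables.

### 5.3. Upward closure is necessary for the earlier rules

In this subsection the language is $\mathrm{PCF_{DP}}$. A formula $B$ is *upward-closed at $u$* if, in every model, it remains true when the value of $u$ is replaced by a $\lesssim$-larger one.

Write $\vdash_{\mathrm{BT}}$ for derivability by the rules of [1, Figures 4 and 5], with all valid assertions available in the rule of consequence. As their soundness requires, we take anchors to be fresh and do not count modal variables as values in the rule $[\wedge\text{-}{\supset}]$. Berger and Tratt prove that $\vdash_{\mathrm{BT}}$ is sound, and that it derives every valid judgement whose postcondition is upward-closed.

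**Theorem 5.4.** If $B$ is not upward-closed at $u$, then some valid judgement $\{A\}\,M:_u\{B\}$ is not $\vdash_{\mathrm{BT}}$-derivable.

*Proof.* Call $\{A\}\,M:_u\{B\}$ *robust* if, whenever $\eta\models A$, the program $M\eta$ converges and *every* closed value $W\gtrsim M\eta$ satisfies $B$. Define *loose* programs by
$$L::=\text{any program of base type}\mid\lambda x.L\mid\langle L\rangle\mid\mathtt{if}\ M\ \mathtt{then}\ L_1\ \mathtt{else}\ L_2\mid\mathtt{let}\ \langle x\rangle=M\ \mathtt{in}\ L .$$
We claim that every $\vdash_{\mathrm{BT}}$-derivable judgement about a loose program is robust. At base types this is soundness. At other types we induct on the derivation.

Each structural rule keeps the program fixed. It obtains its postcondition at a given value of the anchor from the postconditions of its premises at that same value, changing at most the auxiliary variables. So structural rules preserve robustness. Four rules remain.

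- *Abstraction* infers $\{A\}\,\lambda x.L:_u\{\forall x.(B\supset u\bullet x=m\{C\})\}$ from $\{A\wedge B\}\,L:_m\{C\}$. Let $\eta\models A$, let $W\gtrsim(\lambda x.L)\eta$, and let $V$ satisfy $B$. Then $WV\gtrsim L\eta[V/x]$, and the right side converges. So $WV$ converges, and its value satisfies $C$ by robustness of the premise.
- *Quotation* infers $\{\mathsf T\}\,\langle L\rangle:_u\{A\supset u=\langle m\rangle\{B\}\}$ from $\{A\}\,L:_m\{B\}$. If $\langle Q\rangle\gtrsim\langle L\eta\rangle$, then $Q\gtrsim L\eta$, and the same argument applies.
- *The conditional rule* has a premise $\{A\}\,M:_m\{B\}$ and premises $\{B[b_i/m]\}\,L_i:_u\{C\}$ for the two Booleans $b_i$. By soundness of the first, the precondition of the selected branch holds. That branch is congruent to the whole program in $\eta$, and its judgement is robust.
- *Unquoting* has premises $\{A\}\,M:_m\{E\wedge(B\supset m=\langle x\rangle\{C\})\}$ and $\{E\wedge(B\supset C)\wedge D'\}\,L:_u\{D\}$. Here $D'$ says that $m=\langle x\rangle$ if the code $m$ converges, and $D$ mentions neither $m$ nor $x$. By soundness, $M\eta\Downarrow_0\langle P\rangle$, and $\eta'=\eta,m{:}\langle P\rangle,x{:}P$ satisfies the second precondition. The whole program is congruent to $L\eta'$, so robustness of the second premise applies.

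This proves the claim. Next we show that every program $P$ is congruent to a loose one. Put $X_\alpha(P)=P$ at base types, and
$$X_{\alpha\to\beta}(P)=\mathtt{if}\ (\lambda y.\mathsf t)P\ \mathtt{then}\ L\ \mathtt{else}\ L,\quad\text{where }L=\lambda x.X_\beta(Px),$$
$$X_{\langle\alpha\rangle}(P)=\mathtt{let}\ \langle y\rangle=P\ \mathtt{in}\ \langle X_\alpha(y)\rangle .$$
These programs are well typed and loose. By Theorem 2.4 and induction on $\alpha$, we have $X_\alpha(P)\simeq P$.

Finally, choose a model and values $V\lesssim W$ such that $V$ satisfies $B$ and $W$ does not. For a fresh variable $z$, the judgement $\{B[z/u]\}\,X_\alpha(z):_u\{B\}$ is valid. Taking $z=V$ shows that it is not robust, so it is not derivable. ∎

The program $I$ of Example 4.1 is already loose, and $I\lesssim\lambda y.\langle()\rangle$. So line 5 of that example is not $\vdash_{\mathrm{BT}}$-derivable.

### 5.4. Modal quantifiers and the oracle

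The modal quantifier $\forall x^\square.A$ of [1] ranges over all closed programs of a type $\alpha$.

**Proposition 5.5.** Every $\mathrm{PCF_{DP}}$ formula with modal quantifiers is equivalent to one without them.

*Proof.* Consider an innermost $\forall x^\square.A$. Rewrite $A$ with the following equivalences, using fresh non-modal variables:
$$\begin{aligned}
e=e'&\ \equiv\ \forall v.(e=v\equiv e'=v),\\
\mathsf{op}(\vec e)=v&\ \equiv\ \exists\vec w.(\textstyle\bigwedge_ie_i=w_i\wedge\mathsf{op}(\vec w)=v),\\
e\bullet e'=m\{C\}&\ \equiv\ \exists f\,w.(e=f\wedge e'=w\wedge f\bullet w=m\{C\}),\\
e=\langle m\rangle\{C\}&\ \equiv\ \exists f.(e=f\wedge f=\langle m\rangle\{C\}).
\end{aligned}$$
This yields an equivalent formula $A'$ in which $x$ occurs only in atoms $x=v$. The closed values of type $\langle\alpha\rangle$ are exactly the quotations of closed programs of type $\alpha$. Hence $\forall x^\square.A\equiv\forall z^{\langle\alpha\rangle}.A'\{z/x\}$. Repeat for the remaining modal quantifiers. ∎

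The side condition of [Conseq] needs no more than an oracle for true first-order arithmetic. Under a Gödel numbering, typability and evaluation are recursively enumerable. By induction on $\alpha$, the relation $\sqsubseteq_\alpha$ has an arithmetical definition computable from $\alpha$, and by Theorem 2.4 so does equality. The clauses of Section 3.2 then translate each assertion effectively into an arithmetical sentence that is true iff the assertion is valid.

## 6. Examples of characteristic formulae

We state the formulae up to logical equivalence.

**Example 6.1.** The formula of $\lambda g.\lambda x.gx$ says $d=0\wedge\forall g.\,u\bullet g=g$. Every function is a fixed point, so $G_{\mathrm{rec}}$ selects the function that always diverges. Then $G_{\mathrm{app}}$ gives $\chi_\Omega\equiv(d=1)$.

**Example 6.2.** The defect records when divergence happens.

| Term | Characteristic formula |
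|---|---|
| ${\sim}\Omega$ | $d=2$ |
| $\lambda y.{\sim}\Omega$ | $d=2$ |
| $\langle\lambda y.{\sim}\Omega\rangle$ | $d=1$ |
| $\langle\lambda y.{\sim}\langle\Omega\rangle\rangle$ | $d=0\wedge u=\langle f\rangle\{\forall y.\neg\exists v.\,f\bullet y=v\}$ |

The third term diverges while building code. The fourth successfully builds the code of a function that diverges when called.

## 7. Conclusion

We have removed the upward-closure hypothesis from the completeness theorem of [1], shown that this requires new rules, and extended the theorem to open code with environment classifiers.

The passage from characteristic formulae to relative completeness is due to Honda, Berger and Yoshida [8]. Logics that describe convergence and divergence together appear in [8, 2], and Charguéraud [4] constructs characteristic formulae of linear size for unstaged programs. What is new here is the treatment of staging, through independence, defects and the collapse of classifiers, together with the sharp converse in Theorem 5.4.

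Other work on staged programs concerns equivalence. Inoue and Taha [9] characterise contextual equivalence by applicative bisimilarity in an untyped multi-stage calculus, and Theorem 2.4 is a typed counterpart of their result. Yin, Murawski and Ong [18] give a fully abstract trace model for a two-level language with contextual types and references. Tan and Wei [16] prove that erasing staging annotations preserves meaning in two-stage calculi with let-insertion. Translations that remove staging from open code go back at least to [10]. None of these gives a program logic. The escapes of $\mathrm{PCF_{EC}}$ are those of Davies's $\lambda^\circ$ [6].

Several problems remain. We do not treat state or the inspection of code, and our independence lemma does not apply to them as it stands. We do not cover instantiation of a classifier by a sequence of classifiers, as in [17]. Finally, although validity of assertions reduces to arithmetic, we have not given a natural axiomatisation of it, as Reus and Streicher [14] do for an extension of LCF.

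## Appendix A. Omitted proof for Section 2 (Extensionality)

We use a logical relation between a domain model and the syntax. The method comes from Plotkin's adequacy proof [13]; its use to obtain extensionality follows Pitts [12].

### A.1. A domain model

For each type we define a cpo $D_\alpha$, not necessarily pointed. Let $O_\alpha$ be $D_\alpha$ with a descending chain $\bot_1>\bot_2>\cdots$ added below it, and let $L_\alpha=D_\alpha\cup\{\bot_1\}$.

- Base types are discrete.
- $D_{\alpha\to\beta}$ consists of the continuous maps $D_\alpha\to L_\beta$, with $\cdot$ as application.
- The cpo of a code type over $\alpha$ is a copy of $L_\alpha$, with $!$ as the isomorphism.
- $D_{\forall a.\alpha}=D_\alpha$, with open and close as identities.

Classifier names play no part here, so the annotations on binders determine the domain of each subterm.

An environment $\rho$ maps variables of type $\alpha$ into $L_\alpha$. Put $[\![x]\!]\rho=\rho(x)$ and $[\![c]\!]\rho=c$, and read the table of Lemma 2.3 as a definition. The binding constructs are interpreted as follows.

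- For $\lambda x.M$, let $o=[\![M]\!](\rho,x{:}\bot_1)$. If $\delta(o)\ge2$, the result is $o$. Otherwise it is the map $v\mapsto[\![M]\!](\rho,x{:}v)$, which lands in $L_\beta$ by monotonicity.
- For $\mu g.\lambda x.M$, let $\Phi=[\![\lambda g.\lambda x.M]\!]\rho$. If $\Phi=\bot_k$, the result is $\bot_k$. Otherwise $\Phi$ maps the pointed cpo $D_{\alpha\to\beta}$ to itself, because an abstraction never denotes $\bot_1$. The result is its least fixed point.
- For $\mathtt{let}\ \langle x\rangle=M\ \mathtt{in}\ N$, the result is $\bot_1$ if $[\![M]\!]\rho=\bot_1$, and $[\![N]\!](\rho,x{:}\,![\![M]\!]\rho)$ otherwise. No larger defect occurs in $\mathrm{PCF_{DP}}$.

Each clause is monotone. Along an ascending chain the defect is eventually constant, so continuity reduces to that of the basic operations. We have three facts.

- **(A1)** $\delta([\![M]\!]\rho)\le\mathrm{lv}(M)+1$, and values denote elements of $D_\alpha$.
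- **(A2)** $[\![M[P/x]]\!]\rho=[\![M]\!](\rho,x{:}[\![P]\!]\rho)$ for programs $P$.
- **(A3)** If $M\Downarrow_nM'$, then $[\![M]\!]=[\![M']\!]$.

The first two are inductions on $M$. The third is an induction on evaluation. Rebuilding is covered by compositionality. The rules at level $0$ use (A1), (A2) and the fixed point equation. The rules for `run` and for escape at level $1$ use $![\![\langle P\rangle]\!]\rho=[\![P]\!]\rho$.

### A.2. The logical relation

For each $\star$-type, define $\lhd$ between elements of $O_\alpha$ and outcomes.

- At base types, $v\lhd V$ iff $v=V$.
- At function types, iff $w\lhd W$ implies $v\cdot w\lhd V\cdot W$.
- At code types, iff $!v\lhd\ !V$.
- At $\forall a.\alpha$, iff $\mathrm{open}(v)\lhd\mathrm{open}(V)$ at $\alpha[\star/a]$.
- In general, $o\lhd o'$ iff $\delta(o)\ge\max(1,\delta(o'))$, or both have defect $0$ and they are related.

In particular, $o\lhd o'$ implies $\delta(o)\ge\delta(o')$. Induction on types gives two further facts.

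- **(A4)** The set $\{o:o\lhd o'\}$ is closed under suprema of ascending chains. The least element of $D_{\alpha\to\beta}$ is related to every value of that type.
- **(A5)** If $o\lhd o'\sqsubseteq o''$, then $o\lhd o''$.

Suppose $\Phi$ maps $D_{\alpha\to\beta}$ to itself. Then
$$\Phi\lhd F\ \text{ and }\ F\cdot W\sqsubseteq W\quad\text{imply}\quad\mathrm{lfp}\,\Phi\lhd W.\tag{2}$$
Indeed, $v\lhd W$ implies $\Phi\cdot v\lhd F\cdot W\sqsubseteq W$, so (A4) and (A5) apply to the iterates of $\Phi$. Also, for $F=\lambda g.\lambda x.P$ and $U=\mu g.\lambda x.P$, the evaluation rules give
$$(F\cdot U)\cdot V=U\cdot V\quad\text{for all }V.\tag{3}$$

Write $\rho\lhd\eta$ if $\rho(x)\lhd\mathrm{out}(\eta(x))$ for all $x$. Write $M\trianglelefteq N$ if $\rho\lhd\eta$ implies $[\![M]\!]\rho\lhd\mathrm{out}(N\eta)$, at the $\star$-instance of their common type.

**Lemma A.1.** The relation $\trianglelefteq$ is preserved by weakening and by every typing rule. In particular, $M\trianglelefteq M$.

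*Proof.* Weakening, variables and constants are immediate.

For the constructs in the table of Lemma 2.3, both sides are computed by the same clause. Let $k$ and $k'$ be the maximal operand defects on the left and right, so that $k\ge k'$. If the left clause takes its first alternative and returns $\bot_j$, inspection of the table shows that the right defect is at most $j$. Otherwise both sides take the second alternative, and the definition of $\lhd$ applies. For a conditional in this case, either the left guard is $\bot_1$ and the right defect is at most $1$, or the two guards are the same Boolean. For `close`, `open` and `run`, the relevant instances of $\alpha$ all become the same $\star$-type.

For abstraction, suppose $M\trianglelefteq N$, and choose a closed value $W$ of the type of $x$. Since $\bot_1\lhd W$,
$$o:=[\![M]\!](\rho,x{:}\bot_1)\ \lhd\ \mathrm{out}(N\eta[W/x]).$$
If $\delta(o)\ge2$, the left side is $o$. By Lemma 2.3(abs), the right side is either a value or $\mathrm{out}(N\eta[W/x])$, and both are related to $o$. If $\delta(o)\le1$, then $\mathrm{out}(N\eta[W/x])$ has defect at most $1$, so the right side is a value $F$. For all $v\lhd V$ we have $[\![M]\!](\rho,x{:}v)\lhd\mathrm{out}(N\eta[V/x])=F\cdot V$, as required.

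For recursion, the previous case relates the two operands $\lambda g.\lambda x.M$ and $\lambda g.\lambda x.N$. If the left one denotes a failure, Lemma 2.3(rec) finishes the proof. Otherwise apply (2) with $W$ the recursive value on the right, using (3).

For unquoting, the case where the left operand denotes $\bot_1$ is immediate. Otherwise it denotes some $v\lhd\langle Q\rangle$. Then $!v\lhd\mathrm{out}(Q)$, and we use the hypothesis on the bodies with $(\rho,x{:}\,!v)\lhd(\eta,x{:}Q)$. ∎

**Lemma A.2.** For closed $M$ of $\star$-type, $[\![M]\!]\lhd o$ iff $\mathrm{out}(M)\sqsubseteq o$.

*Proof.* The "if" direction follows from Lemma A.1 and (A5). For the converse, induct on the type.

Suppose $\mathrm{out}(M)=\bot_k$. Then the generation sequence of $M$ contains a term of level at most $k-1$. By (A3) and (A1), $\delta(o)\le\delta([\![M]\!])\le k$, so $\bot_k\sqsubseteq o$.

Suppose $\mathrm{out}(M)=V$. Then $[\![M]\!]=[\![V]\!]$, so $o$ is a value $V'$. Base types are immediate. At a function type, every $W$ satisfies $[\![W]\!]\lhd W$. Hence $[\![VW]\!]\lhd V'\cdot W$, and the induction hypothesis gives $V\cdot W\sqsubseteq V'\cdot W$. If $V=\langle P\rangle$, apply the induction hypothesis to $[\![P]\!]\lhd\ !V'$. If $V=\mathtt{close}\,U$, apply it to $[\![U]\!]\lhd\mathrm{open}(V')$. ∎

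### A.3. Proof of Theorem 2.4

We first show that $\trianglelefteq$ equals $\sqsubseteq$. If $M\sqsubseteq N$, then $M\trianglelefteq N$ by Lemma A.1 and (A5). If $M\trianglelefteq N$, take $\rho(x)=[\![\eta(x)]\!]$. Then $\rho\lhd\eta$, and (A2) and Lemma A.2 give $\mathrm{out}(M\eta)\sqsubseteq\mathrm{out}(N\eta)$.

By Lemma A.1, $\sqsubseteq$ is therefore a precongruence. At type $\mathsf{Unit}$ it preserves convergence, so $M\sqsubseteq N$ implies $M\lesssim N$.

For the converse, suppose $M\not\sqsubseteq N$. We build a separating context in two steps.

*Step 1: reduction to closed programs of $\star$-type.* In $\mathrm{PCF_{DP}}$, realise a witnessing model by contexts $(\lambda x.[\cdot])V$ and $\mathtt{let}\ \langle x\rangle=\langle P\rangle\ \mathtt{in}\ [\cdot]$.

In $\mathrm{PCF_{EC}}$, each of $\langle\cdot\rangle$, $\lambda x.(\cdot)$ and $\%(\cdot)$ *reflects* $\sqsubseteq$: if the wrapped terms are related, so are the originals. For the first two this is read off from Lemma 2.3. For the third, the same lemma shows that $\%$ fixes value outcomes and sends $\bot_k$ to $\bot_{k+1}$.

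Quote both terms until they have stage $\epsilon$. Then bind each variable $x:\beta@R$ in turn, by applying $\%$ exactly $|R|$ times, abstracting $x$, and quoting $|R|$ times. The results are closed programs, still unrelated. Finally, replace each free classifier by $\star$ using $\mathtt{open}\,(\mathtt{close}\,[\cdot])$. This is well typed because the environment and stage are now empty, and it leaves outcomes unchanged.

*Step 2: separation of closed programs $P\not\sqsubseteq Q$.* We induct on their $\star$-type. Necessarily $P$ converges. If $Q$ diverges, use $(\lambda z.())[\cdot]$. Otherwise their values are unrelated, and there are four cases.

- At a base type, test for equality with the value of $P$, and diverge if the test fails.
- At a function type, apply both programs to a witnessing argument.
- At $\forall a.\alpha$, apply `open` at $\star$.
- At a code type, use $\mathtt{run}\,(\mathtt{close}\,[\cdot])$ in $\mathrm{PCF_{EC}}$, which is well typed because the programs are closed. In $\mathrm{PCF_{DP}}$, use $\mathtt{let}\ \langle x\rangle=[\cdot]\ \mathtt{in}\ x$.

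The last three cases produce unrelated closed programs of a smaller $\star$-type. This proves part (1).

For part (2), equation (3) gives $F\cdot U\simeq U$. If $F\cdot W\sqsubseteq W$, then $[\![F]\!]\lhd F$ and (2) give $[\![U]\!]=\mathrm{lfp}\,[\![F]\!]\lhd W$. Lemma A.2 yields $U\sqsubseteq W$. ∎
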